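# Supersymmetry and the Painlevé Property in Mechanical Systems of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real polynomial superpotentials, of any degree and in any number of variables, for which $N=2$ supersymmetric mechanics has the Painlevé property. The fermions are kept as Grassmann-valued variables and no parity is imposed. Apart from linear systems, the models are orthogonal sums of three kinds of cubic: one for each simple Euclidean Jordan algebra, the harmonic cubic of the plane, and the family $\frac13x^3-\frac12x|y|^2+bx$. For these models every solution is meromorphic, and for all others some solution is branched. In the plane the bosonic sector decides the question. From three dimensions on, the fermions can destroy a Painlevé property which the bosonic sector possesses.

**PACS.** 11.30.Pb, 02.30.Ik, 02.30.Hq

## 1. Introduction

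The integrability of polynomial potentials has long been studied through the singularities of the motion in complex time [1], and more recently through differential Galois theory [2]. In higher dimensions, integrable quartic potentials are attached to Hermitian symmetric spaces [3], and Jordan structures underlie many multicomponent integrable equations [4].

Much less is known when fermions are present. Heumann and Manton solved one-dimensional models layer by layer in the Grassmann algebra [5]. Alonso Izquierdo et al. built supersymmetric extensions of separable planar systems, with their second invariants [6]. Bourque and Mathieu carried the Painlevé test through the fermionic fields of the $N=2$ KdV equations [7].

The closest work is that of de Assis, Helayël-Neto and Paschoal [8], who asked how supersymmetry restricts integrability. They took a cubic superpotential in two variables, imposed parity, and applied the Painlevé test to the bosonic sector. With parity imposed on the whole model they found two coupled potentials that pass.

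We remove the restrictions on dimension, degree and parity, and we treat the complete equations, Yukawa terms included. We also prove the Painlevé property itself, for which the test is only a necessary condition. The result is a complete list, the first to our knowledge for this class of models. It contains the Marinari–Parisi matrix model [9] and an analogue on the exceptional Jordan algebra, for which we give a Lax pair that includes the fermions. Even in the parity-invariant planar class it contains a model absent from [8].

Several tools are borrowed. We use the test in its perturbative form [10]. Shortest idempotents and the bound $\mu\le1$ below come from the theory of metrised algebras [11], and the involutions attached to idempotents are familiar from axial algebras [12]. The bosonic part of our Lax pair is of the type used in [3], and we solve it by the factorisation method [13].

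Section 2 describes the bosonic model, and Section 3 introduces the fermions and states the theorem. Section 4 shows that no other model can have the property, and Section 5 proves it for the listed ones. Section 6 draws the consequences. The Appendix justifies the form of the test that we use.

## 2. The ordinary bosonic model and its algebra

Let $W$ be a real polynomial on Euclidean $\mathbb R^n$, with Hessian $W''$, and let $V=\frac12|\nabla W|^2$. Since time will be complex, we take $it$ as the time variable and call it $t$ again. Newton's equation becomes

$$X''=W''(X)\,\nabla W(X).\tag{1}$$

Scalar products, including $|X|^2=\langle X,X\rangle$, are extended bilinearly to complex vectors.

A cubic form $W_3$ defines a commutative product on $\mathbb R^n$ by $X^2=\nabla W_3(X)$. The form $\langle ab,c\rangle$ is totally symmetric, $W_3=\frac13\langle X^2,X\rangle$, and the Hessian is $2L_X$, where $L_X$ is multiplication by $X$. We write $X^3=X(X^2)$. The orthogonal complement of an ideal is an ideal, and $W_3$ then splits into a sum.

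Such an algebra is a *Euclidean Jordan algebra* if it has a unit and $[L_X,L_{X^2}]=0$ for all $X$. We need the following facts [14].

- It is an orthogonal sum of simple ideals, and on each the scalar product is a multiple of $\operatorname{tr}(XY)$. The simple ones are the Hermitian matrices over $\mathbb R,\mathbb C,\mathbb H$, the spin factors, and the 27-dimensional exceptional algebra.
- Every element is a real combination of a *frame*, that is, of orthogonal primitive idempotents with sum $1$. For primitive $f$, the operator $2L_f^2-L_f$ is the orthogonal projection on $\mathbb Rf$.
- The operators $a\square b=L_{ab}+[L_a,L_b]$ span a Lie algebra $\mathfrak s$, and $[T,a\square b]=Ta\square b-a\square T^*b$ for $T\in\mathfrak s$. Two copies $J^\pm$ of the algebra give the Tits–Kantor–Koecher Lie algebra $\mathfrak g=J^+\oplus\mathfrak s\oplus J^-$, in which $J^\pm$ are abelian and

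$$[T,a^+]=(Ta)^+,\qquad [T,a^-]=-(T^*a)^-,\qquad [a^+,b^-]=2\,a\square b .$$

## 3. The supersymmetric model

After elimination of the auxiliary fields, the $N=2$ Lagrangian in real time is

$$L=\tfrac12|\dot X|^2-\tfrac12|\nabla W|^2+i\langle\bar\psi,\dot\psi\rangle-\langle\bar\psi,W''\psi\rangle .$$

For $n=2$ and cubic $W$ this is the model of [8], up to normalisation. In the rotated time its equations are

$$X''=W''\nabla W+W'''(\bar\psi,\psi),\qquad \psi'=-W''\psi,\qquad \bar\psi'=W''\bar\psi,\tag{2}$$

where $W'''(\bar\psi,\psi)_i=\sum W_{ijk}\bar\psi_j\psi_k$. The components of $X$ are even, and those of $\psi,\bar\psi$ are odd, in a finitely generated complex Grassmann algebra $\Lambda$. The degree-zero part of $X$, called the *body*, solves (1).

Put $\pi_\pm=X'\pm\nabla W$, so that $\pi_\pm'=\pm W''\pi_\pm+W'''(\bar\psi,\psi)$. For an odd constant $\epsilon$, the supersymmetries

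$$(X,\psi,\bar\psi)\mapsto(X+\epsilon\psi,\ \psi,\ \bar\psi-\epsilon\pi_+),\qquad (X,\psi,\bar\psi)\mapsto(X+\epsilon\bar\psi,\ \psi-\epsilon\pi_-,\ \bar\psi)\tag{3}$$

map solutions to solutions exactly, because $\epsilon^2=0$.

We consider a strong and a weak form of the Painlevé property.

**(P)** For every $\Lambda$, every local solution of (2) extends meromorphically to $\mathbb C$.

**(S)** Every complex solution of (1) together with $\psi'=-W''\psi$ returns to its initial data along any closed path on which it can be continued.

Taking one Grassmann generator and $\bar\psi=0$ shows that (P) implies (S).

**Theorem.** *For a real polynomial $W$ on $\mathbb R^n$, conditions (P) and (S) are equivalent. They hold if and only if, after a rigid motion, $W$ is a sum of functions on mutually orthogonal subspaces, each a real multiple of one of the following:*

- **(O)** *a polynomial of degree at most two;*
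- **(J)** *$\frac13\operatorname{tr}X^3+\operatorname{tr}(bX)$ on a simple Euclidean Jordan algebra, with $|X|^2=\operatorname{tr}X^2$ and $b$ any element;*
- **(H)** *$\operatorname{Re}\left(\frac13z^3+bz\right)$ on $\mathbb C=\mathbb R^2$, with $b\in\mathbb C$;*
- **(D)** *$\frac13x^3-\frac12x|y|^2+bx$ on $\mathbb R\times\mathbb R^k$, with $k\ge1$ and $b\in\mathbb R$.*

Multiplying $W$ by a nonzero constant amounts to rescaling $t$ and $\psi$, and we do this freely.

## 4. Applying the Painlevé test

Throughout this section we assume (S). By the Appendix, (S) passes to scaling limits and forbids branching in variational equations of every order.

### 4.1 The degree and the exponents

Let $W$ have degree $m+1\ge3$. Rescaling $X$ and $t$ replaces $W$ by $\varepsilon^{m+1}W(X/\varepsilon)$, so its top homogeneous part $W_{\rm top}$ satisfies (S). At a maximum $c$ of $|W_{\rm top}|$ on the unit sphere we have $\nabla W_{\rm top}(c)=\kappa c$ with $\kappa\neq0$. Then $X=\varphi c$ with $\varphi'=\kappa\varphi^m$ is a solution, and $\varphi\propto t^{-1/(m-1)}$. Hence $m=2$.

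Until Section 4.4 we take $W=W_3\ne0$, so that

$$X''=2X^3,\qquad \psi'=-2X\psi .$$

Call a real vector $e\neq0$ a *balance* if $e^3=e$. It gives the solution $X=-e/t$. Along it, the fermion and the bosonic variation $\eta$ obey

$$\psi'=\frac{2L_e}{t}\psi,\qquad \eta''=\frac{M_e}{t^2}\eta,\qquad M_e=4L_e^2+2L_{e^2}.$$

The exponents must be integers, so

$$\operatorname{spec}2L_e\subset\mathbb Z,\qquad \operatorname{spec}M_e\subset\{j(j+1)\}=\{0,2,6,12,\dots\}.\tag{4}$$

In particular, the spectrum of $2L_e$ is constant along any continuous family of balances.

**Lemma 1.** *If $c^2=c$, there is no $w\ne0$ with $cw=w/2$ and $w^2=c/2$.*

*Proof.* Otherwise $e=2w$ is a balance and $M_ec=8c$. ∎

Normalise $W$ so that the maximum of $\langle X^2,X\rangle$ on the unit sphere is $1$. The maximisers are exactly the idempotents of unit length. Fix one, $c$. Put $A=2L_c$, and let $E_\mu$ be the eigenspaces of $A$ in $c^\perp$. For a unit vector $v\in E_\mu$, evaluation at $c\cos\vartheta+v\sin\vartheta$ gives

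$$\cos^3\vartheta+\tfrac32\mu\cos\vartheta\sin^2\vartheta+\langle v^2,v\rangle\sin^3\vartheta\le1.\tag{5}$$

Small $\vartheta$ gives $\mu\le1$, and $\vartheta=\pm2\pi/3$ gives $\mu\ge-2$. If $\mu=-2$, both vectors $-\frac12c\pm\frac{\sqrt3}2v$ are maximisers, hence idempotents, and this forces $v^2=-c$. By (4),

$$c^\perp=E_1\oplus E_0\oplus E_{-1}\oplus E_{-2}.$$

### 4.2 Couplings surviving the fermionic constraints

Take $a\in E_\alpha$, $g\in E_\beta$ and $h\in E_\gamma$. Since $M_c=A^2+A$, the variation $t^sa$ solves the bosonic variational equation for $s=\alpha+1$ and for $s=-\alpha$. It changes the fermion $t^\beta g$ by a term $\psi_1$ with

$$\left(t^{-\gamma}\langle\psi_1,h\rangle\right)'=-2\,t^{s+\beta-\gamma}\langle ag,h\rangle .$$

A logarithm arises if $\gamma-\beta=s+1$ and the coupling is nonzero. Since $g$ and $h$ may be exchanged, $\langle ag,h\rangle=0$ in two situations:

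$$\alpha\in\{0,-1\},\ |\beta-\gamma|\in\{1,2\};\qquad\quad \alpha\in\{1,-2\},\ |\beta-\gamma|\in\{0,3\}.\tag{6}$$

By total symmetry, the surviving triples are $(0,0,0)$, $(-1,-1,-1)$, and those with one index in $\{0,-1\}$ and two in $\{1,-2\}$.

The triple $(-1,-1,-1)$ is removed by the bosons. Put $X=-c/t+\varepsilon d+\varepsilon^2\zeta+\dots$ with $d\in E_{-1}$. The $E_{-1}$-component of $\zeta''$ is that of $3d^2/t$, which must therefore vanish.

Writing $\mathcal Z=E_0\oplus E_{-1}$ and $\mathcal N=E_1\oplus E_{-2}$, we have proved, at every unit idempotent,

$$\begin{gathered}\mathcal Z\mathcal N\subset\mathcal N,\qquad \mathcal N\mathcal N\subset\mathbb Rc\oplus\mathcal Z,\qquad E_0E_0\subset E_0,\qquad E_0E_{-1}=0,\\ d^2=-\tfrac12|d|^2c\quad(d\in E_{-1}).\end{gathered}\tag{7}$$

### 4.3 The cubic terms

We show that the algebra has a nonzero ideal which is Jordan, or of type (H) or (D) with $b=0$. By induction on $n$, it is then an orthogonal sum of such ideals and of an ideal with zero product.

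**First case: $E_{-2}\neq0$.** Take a unit vector $v\in E_{-2}$. The plane $\Pi=\operatorname{span}(c,v)$ is a subalgebra of type (H), and every $e_\vartheta=c\cos\vartheta+v\sin\vartheta$ is a balance. On $\Pi^\perp$ put $C=2L_v$ and

$$A_\vartheta=2L_{e_\vartheta}=A\cos\vartheta+C\sin\vartheta .$$

The spectrum of $A_\vartheta$ is constant, and $A_\pi=-A$. It is therefore symmetric and contained in $\{0,\pm1\}$. If it contains no nonzero value, then $A_\vartheta=0$ and $\Pi$ is the required ideal.

Suppose instead that it contains $\pm1$. The $\cos\vartheta\sin^2\vartheta$ terms of $A_\vartheta^3=A_\vartheta(\cos^2\vartheta+\sin^2\vartheta)$ give

$$AC^2+CAC+C^2A=A .$$

By (7), $C$ maps $\mathcal Z$ into $E_1$ and $E_1$ into $\mathcal Z$. Taking expectation values in $E_0$ and in $E_{-1}$, we find that $C$ vanishes on $E_0$ and is isometric on $E_{-1}$. So for a unit vector $d\in E_{-1}$, the unit vector $w=Cd\in E_1$ satisfies $Cw=d$.

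On $\operatorname{span}(d,w)$ the operator $A_\vartheta$ is a reflection, whose $(-1)$-eigenline turns through the angle $\vartheta/2$. For $\vartheta=0,\pm2\pi/3$ the vector $e_\vartheta$ is a unit idempotent, so by (7) the squares of vectors on these three lines lie in $\Pi$. A quadratic map on a plane is determined by its values on three lines, so $w^2\in\Pi$. Now $\langle w^2,c\rangle=\frac12$ and $\langle w^2,v\rangle=\frac12\langle Cw,w\rangle=0$. Thus $w^2=c/2$, contradicting Lemma 1.

**Second case: $E_{-2}=E_1=0$.** By (7), $\mathbb Rc\oplus E_{-1}$ is an ideal. It is of type (D), or it is the Jordan algebra $\mathbb R$.

In the remaining cases $E_{-2}=0$ and $E_1\ne0$. For $p\in\mathcal Z$ let $R(p)$ be the restriction of $2L_p$ to $E_1$. By (7) there are solutions

$$X=-c/t+y(t)+u(t),\qquad y''=\tfrac12|y|^2y,\qquad u''=2u^3,$$

with $y\in E_{-1}$ and $u\in E_0$ having arbitrary Cauchy data at $t=0$. Put $Y=R(y)$ and $U=R(u)$. Variations in $E_1$ satisfy

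$$\eta''=\left(\frac2{t^2}-\frac Kt+G\right)\eta,\qquad K=Y+2U,\qquad G=(Y+U)^2-\tfrac12|y|^2+R(u^2).$$

In the series $\eta=t^{-1}(1+a_1t+a_2t^2+\dots)\eta_0$ one finds $a_1=\frac12K$ and $a_2=\frac14K^2+\frac12K'-\frac12G$, evaluated at $t=0$. The next order is resonant and requires

$$\left(G-\tfrac12K^2\right)'+\tfrac12(KG+GK)-\tfrac14K^3-\tfrac12K''=0\qquad\text{at }t=0.$$

The first term is linear in the initial velocities, and the others do not involve them. Hence $G=\frac12K^2$, and then $K^3=2K''=|y|^2Y+8R(u^3)$. Separating the degrees in $y$ and $u$ gives

$$R(y)^2=|y|^2,\qquad R(u)^2=R(u^2),\qquad R(y)R(u)R(y)=-2|y|^2R(u).\tag{8}$$

**Third case: $E_{-2}=0$, $E_1\neq0$, $E_{-1}\neq0$.** For a unit vector $d\in E_{-1}$, the operator $R(d)$ is an orthogonal involution. Taking norms in the last identity of (8) shows that $R(E_0)=0$.

After changing the sign of $d$ if necessary, choose a unit vector $w$ with $R(d)w=w$. For $d_1\perp d$ in $E_{-1}$, the operator $R(d_1)$ anticommutes with $R(d)$, so $\langle R(d_1)w,w\rangle=0$. Therefore $w^2=\frac12(c+d)$, and $e=\sqrt2\,w$ is a balance. One computes

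$$M_ec=4c+d,\qquad M_ed=c+d .$$

The eigenvalues $(5\pm\sqrt{13})/2$ violate (4), so this case does not occur.

**Fourth case: $E_{-2}=E_{-1}=0$, $E_1\ne0$.** By (8), $R$ is a homomorphism from $E_0$ to the Jordan algebra of symmetric operators on $E_1$. Its kernel is an ideal of the whole algebra. We pass to the orthogonal complement of this ideal, and so assume that $R$ is injective. Then $E_0$ is a Euclidean Jordan algebra, possibly zero. We prove that the whole algebra is one as well.

Let $f_1,\dots,f_r$ be a frame of $E_0$. The $R(f_j)$ are mutually orthogonal projections. A unit vector killed by all of them would be killed by $R(E_0)$ and would satisfy $w^2=c/2$. By Lemma 1, $E_1$ is therefore the sum of their ranges, and $c+\sum f_j$ is a unit element.

Let $f=f_j$, put $\gamma=|f|^{-2}$, and take a unit vector $w$ in the range of $R(f)$. For $u\in E_0$,

$$R(f)R(u)R(f)=R\big(2f(fu)-fu\big)=\gamma\langle u,f\rangle R(f).$$

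Hence $w^2=\frac12(c+\gamma f)$, and $e=2w/\sqrt{1+\gamma}$ is a balance, with

$$M_ec=\frac{8c+4\gamma f}{1+\gamma},\qquad M_ef=\frac{4c+8\gamma f}{1+\gamma}.$$

On this plane the trace is $8$, so by (4) the eigenvalues are $2$ and $6$. The determinant gives $48\gamma/(1+\gamma)^2=12$, that is, $\gamma=1$.

Thus $c,f,w$ span the algebra of real symmetric $2\times2$ matrices. It contains the unit idempotents

$$c_\vartheta=c\cos^2\vartheta+f\sin^2\vartheta+\sqrt2\,w\sin\vartheta\cos\vartheta ,$$

and all the $2L_{c_\vartheta}$ have the spectrum of $A$. By (7), the map equal to $-1$ on $E_1(c_\vartheta)$ and to $+1$ on its complement is an orthogonal automorphism. It sends $c$ to $c_{2\vartheta}$. So the orbit of $c$ under the compact group of orthogonal automorphisms contains the curve $c_{2\vartheta}$, whose tangent at $c$ is along $w$.

Given any $X$, maximise $\langle X,\cdot\rangle$ over this orbit. After applying an automorphism to $X$, we may assume that the maximum is at $c$. Then $X$ is orthogonal to all the vectors $w$ above, which span $E_1$. So $X=\alpha c+u$ with $u\in E_0$.

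Now $L_X$ and $L_{X^2}$ commute on $\mathbb Rc$ and on the Jordan algebra $E_0$. They also commute on $E_1$, where they equal $\frac12(\alpha+R(u))$ and $\frac12(\alpha^2+R(u)^2)$. This is the Jordan identity.

### 4.4 The terms of lower order

Now let $W=W_3+\frac12\langle BX,X\rangle+\langle b,X\rangle$, with $B$ symmetric. By rescaling, (S) holds for

$$X''=(2L_X+\varepsilon B)(X^2+\varepsilon BX+\varepsilon^2b)$$

for all $\varepsilon$. The first correction to $X=-e/t$ satisfies $t^2\eta''=M_e\eta+Be^2+2e(Be)$. Absence of logarithms requires

$$Be^2+2e(Be)\ \perp\ \ker M_e .\tag{9}$$

Let $I$ be an ideal of type (J), (H) or (D), and let $e\in I$ be an idempotent. Then $I^\perp\subset\ker M_e$ and $e(Be)\in I$, so $Be\in I$. Idempotents span $I$; in type (D) they include $c$ and $-c+2d$ for every unit $d\in E_{-1}$. Hence $B$ preserves $I$, and the model splits. The ideal with zero product gives type (O). On each of the others, a translation by $a$ changes $B$ by $2L_a$.

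**Type (J).** Translate so that $B1=0$. For a frame $f_j$, condition (9) with $e=f_j$ gives $\langle Bf_j,f_l\rangle=0$ for $l\ne j$. Since $B1=0$, also $\langle Bf_j,f_j\rangle=0$. Every $X$ lies in the span of a frame, so $\langle BX,X\rangle=0$ and $B=0$.

**Type (D).** Here $A$ is invertible, so we can translate to obtain $Bc=0$. For a unit $d\in E_{-1}$, the vector $e=2d$ is a balance, with $e^2=-2c$, $ec=-e/2$ and $M_ec=0$. Condition (9) gives $\langle Be,e\rangle=0$, so $B=0$. The correction of order $\varepsilon^2$ to $-c/t$ then satisfies $\zeta''=M_c\zeta/t^2-Ab/t$. This produces a logarithm unless $b$ has no component in $E_{-1}$.

**Type (H).** The operators $2L_a$ are all the traceless symmetric matrices, so we may take $B=\beta\cdot1$. Write $\nabla W=\bar z^2+\beta z+b$. Equation (1) becomes

$$z''=2z^2\bar z+3\beta\bar z^2+2\bar b\bar z+\beta^2z+\beta b$$

and its formal conjugate, with $z$ and $\bar z$ independent. Put $z=\alpha p$, $\bar z=\alpha^2q$, $t=\alpha^{-3/2}\tau$, and let $\alpha\to\infty$. The limit is

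$$p''=2p^2q+3\beta q^2,\qquad q''=2pq^2,\qquad\text{whence}\quad (p'q-pq')'=3\beta q^3 .$$

If $\beta\neq0$, the scaling $(p,q)\to(sp,q/s)$ changes it to any other nonzero value, so we may expand in $\beta$. There are solutions

$$p=-\frac1\tau-\beta+\frac54\beta^2\tau+O(\beta^3),\qquad q=-\frac1\tau+\frac\beta2-\beta^2\tau+O(\beta^3).$$

The $\beta^2$ term of $q^3$ is $-15\beta^2/(4\tau)$, so $p'q-pq'$ has a logarithm at order $\beta^3$. Hence $\beta=0$.

This proves that (S) forces $W$ to be on the list.

## 5. The Painlevé property of the complete model

It suffices to prove (P) for each summand. Type (O) is linear.

### 5.1 The Jordan models

Equations (2) read

$$X''=2X(X^2+b)+2\bar\psi\psi,\qquad \psi'=-2X\psi,\qquad\bar\psi'=2X\bar\psi .$$

Put $r=-\frac12\pi_+$ and $s=\frac12\pi_-$, and define

$$S=\sum_{j,l}\bar\psi_j\psi_l\;e_j\square e_l$$

in a basis $e_j$. The coefficients of $S$ are even, and $S1=S^*1=\bar\psi\psi$. The equations of motion give

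$$X'=s-r,\qquad r'=2Xr-S1,\qquad s'=-2Xs+S^*1,\qquad S'=[2L_X,S].$$

By the brackets of Section 2, these are the coefficients of the Lax equation $\mathcal L'=[\mathcal M,\mathcal L]$, where

$$\mathcal M=\lambda(1^++1^-)+2L_X,\qquad \mathcal L=\lambda\mathcal M+r^++s^-+\frac S\lambda .\tag{10}$$

The fermions thus enter only as a residue at $\lambda=0$, and no Lie superalgebra is needed. This is why the exceptional algebra causes no difficulty.

Let $\mathcal L$ and $\mathcal M$ act by the adjoint representation on the finite-dimensional complex space $\mathfrak g\otimes\Lambda$. For small $t$, solve $\Phi'=\mathcal M\Phi$ with $\Phi|_{t=0}=1$. Then $\Phi$ is entire in $\lambda$, and $\mathcal L(t)=\Phi\mathcal L(0)\Phi^{-1}$. Put $\Gamma=\exp(t\mathcal L(0)/\lambda)$ and $\Theta=\Phi\Gamma^{-1}$. We obtain

$$\Theta'=\left(\mathcal M-\frac{\mathcal L}\lambda\right)\Theta=-\left(\frac{r^++s^-}\lambda+\frac S{\lambda^2}\right)\Theta ,$$

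so $\theta=\Theta-1$ contains only negative powers of $\lambda$. Let $P_-$ be the projection on negative Fourier modes in $L^2(|\lambda|=1)$. Since $\Theta\Gamma=\Phi$,

$$\mathcal T(t)\theta:=P_-(\theta\Gamma)=-P_-\Gamma .$$

The operator $\mathcal T(t)$ is a block Toeplitz operator with continuous invertible symbol, hence Fredholm. It is entire in $t$, and $\mathcal T(0)=1$. A holomorphic family of Fredholm operators on $\mathbb C$ which is invertible at one point has a meromorphic inverse [15]. So $\theta$ extends meromorphically to all $t$, and so does the zeroth Fourier coefficient $\Phi_0$ of $(1+\theta)\Gamma$. Finally,

$$\operatorname{ad}2L_X=\Phi_0'\Phi_0^{-1},\qquad \bar\psi(t)^+=\Phi_0\,\bar\psi(0)^+,\qquad \psi(t)^-=\Phi_0\,\psi(0)^- ,$$

which proves (P).

We record a special case. Take real symmetric matrices, $\psi=\bar\psi=0$, $b=\operatorname{diag}(0,b_1,\dots,b_k)$ and $X=\begin{pmatrix}0&y^T\\y&0\end{pmatrix}$. This gives the Garnier system

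$$y_j''=2|y|^2y_j+b_jy_j,\tag{11}$$

whose solutions with even Grassmann-valued data are therefore meromorphic. Up to rotation and scaling, the bosonic sectors of (H) and (D) consist of such systems.

### 5.2 From the body to the complete solution

The components of Grassmann degree $j\geq1$ of a solution satisfy linear inhomogeneous equations [5]. Their homogeneous parts are the *linearised equations* along the body: the variational equation of (1) and the two fermion equations. The sources are polynomial in components of lower degree. We use this in two ways.

**Lemma 2.** *Let a family of solutions depend holomorphically on even and odd parameters, and reduce to a body $X_0$ when they vanish. If its first derivatives in the parameters span all solutions of the linearised equations, then every solution with body $X_0$ belongs to the family, with nilpotent parameters.*

*Proof.* If a solution agrees with a member of the family below degree $j$, their difference in degree $j$ solves the linearised equations. It is removed by changing the parameters in degree $j$. ∎

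**Lemma 3.** *Property (P) holds under the following three conditions.*

1. *All solutions with $\psi=\bar\psi=0$ are meromorphic.*
2. *Along every body, solutions of the fermion equations grow at most like a power at each pole.*
3. *For a dense set of Cauchy data of the body, all solutions with that body are meromorphic.*

*Proof.* By (1), applied with a nilpotent change of the initial data, the variational equation has a meromorphic fundamental matrix. By (2) and variation of constants, each component of any solution continues along paths avoiding the poles of the body, and has at most power growth at them. Continuation along a closed path depends continuously on the data and is the identity on a dense set, so it is always the identity. A single-valued function of power growth has only poles. ∎

Condition 1 holds for (H) and (D) by (11).

### 5.3 The harmonic model

Let $\mathcal I$ be the rotation by a right angle. Here $W''\mathcal I=-\mathcal IW''$ and $W'''(\mathcal Ia,\mathcal Ia_1)=-W'''(a,a_1)$. Hence $(\psi,\bar\psi)\mapsto(\mathcal I\bar\psi,\mathcal I\psi)$ is a symmetry of (2), and conjugating (3) by it gives two more supersymmetries.

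Apply the four supersymmetries to the purely bosonic solutions. The result is a family of meromorphic solutions. Its odd variations are $\pi_-$ and $\mathcal I\pi_+$ for $\psi$, and $\pi_+$ and $\mathcal I\pi_-$ for $\bar\psi$. These are bases when the constant $\langle\pi_+,\pi_-\rangle=|X'|^2-|\nabla W|^2$ is nonzero on the body. Lemma 2 then gives condition 3.

Along any nonconstant body, at least one of $\pi_-$ and $\mathcal I\pi_+$ is a nonzero meromorphic solution of $\psi'=-W''\psi$. Since $W''$ is traceless, a second solution is obtained by one quadrature of a meromorphic function. The same holds for $\bar\psi$. This gives condition 2, and hence (P).

### 5.4 The models of type (D)

Write $\psi=(\chi,\xi)$ and $\bar\psi=(\bar\chi,\bar\xi)$. Equations (2) become

$$\begin{aligned}x''&=2x^3+2bx+2\bar\chi\chi-\langle\bar\xi,\xi\rangle, & y''&=\left(\tfrac12|y|^2-b\right)y-\bar\chi\xi-\bar\xi\chi,\\ \chi'&=-2x\chi+\langle y,\xi\rangle, & \xi'&=\chi y+x\xi,\\ \bar\chi'&=2x\bar\chi-\langle y,\bar\xi\rangle, & \bar\xi'&=-\bar\chi y-x\bar\xi .\end{aligned}$$

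In the body, $x$ and $y$ decouple. The poles of $x$ are simple, with residues $\pm1$. The function $N=|y|^2$ satisfies $N'''=(3N-4b)N'$, so $N\sim4/t^2$ at each of its poles. The linear equation $y''=(\frac12N-b)y$ shows that these are the only poles of $y$, and that $y\sim-2d/t$ there, with $|d|^2=1$.

Thus $W''$ has only simple poles, which gives condition 2. By shifting time in $x$ alone, we see that bodies in which $x$ and $y$ have no common pole are dense. For such a body we construct, at each pole, a family of Laurent series to which Lemma 2 applies. This will give condition 3.

Subscripts now denote Laurent coefficients. We order them by $j+1$ for bosons and $j+\frac32$ for fermions. Each then enters its equation linearly, with a source made of earlier coefficients. The formal series converge, because their Grassmann components solve linear equations with a regular singular point and convergent sources.

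**A pole of $x$.** The symmetry $(x,y,\chi,\xi,\bar\chi,\bar\xi)\mapsto(-x,y,-\bar\chi,\bar\xi,-\chi,\xi)$ lets us take the residue to be $-1$. We seek

$$x=-1/t+O(1),\qquad y,\chi=O(1),\qquad \xi=O(t^{-1}),\qquad\bar\xi=O(t),\qquad\bar\chi=O(t^2).$$

The coefficients $x_j,\ y_j,\ \chi_j,\ \xi_j,\ \bar\chi_j,\ \bar\xi_j$ are multiplied respectively by

$$j(j-1)-6,\quad j(j-1),\quad j-2,\quad j+1,\quad j+2,\quad j-1 .$$

The coefficients $y_0,y_1,\xi_{-1},\bar\xi_1$ have no sources and are free. Next,

$$\begin{gathered}x_0=0,\qquad x_1=\tfrac b3,\qquad \xi_0=\bar\xi_2=0,\qquad y_2=\left(\tfrac14|y_0|^2-\tfrac b2\right)y_0,\\ 2\chi_0=-\langle y_0,\xi_{-1}\rangle,\qquad 2\xi_1=\chi_0y_0+x_1\xi_{-1}.\end{gathered}$$

The two remaining resonances, at $\chi_2$ and $x_3$, have the sources

$$-2x_1\chi_0+\langle y_0,\xi_1\rangle+\langle y_2,\xi_{-1}\rangle=(b-3x_1)\chi_0=0,$$

$$-6x_1^2+2bx_1-\langle\bar\xi_1,\xi_0\rangle-\langle\bar\xi_2,\xi_{-1}\rangle=0 .$$

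Including the position of the pole, we have $2k+2$ even and $2k+1$ odd parameters. The only missing linearised solution is $\bar\chi\sim t^{-2}$. The first supersymmetry (3) supplies it, since the first component of $\pi_+$ is $2/t^2+\dots$

**A pole of $y$.** We seek $y=-2d/t+O(1)$ with $|d|^2=1$, and all other variables holomorphic. The multipliers are:

- $j(j-1)$ for $x_j$;
- $j(j-1)-6$ and $j(j-1)-2$ for the parts of $y_j$ along $d$ and orthogonal to $d$;
- $j$ for the part of $\xi_j$ orthogonal to $d$;
- a matrix of determinant $j^2-4$ for the pair $(\chi_j,\langle d,\xi_j\rangle)$.

The coefficients $x_0,x_1$ and $\xi_0\perp d$ are free, and

$$y_0=0,\qquad y_1=-\tfrac b3d,\qquad \chi_0=\chi_1=0,\qquad \xi_1=x_0\xi_0 .$$

At $j=2$ both equations for the pair reduce to $\chi_2=-\langle d,\xi_2\rangle$, so $\chi_2$ is free. The barred variables behave in the same way, with $(x,y)$ replaced by $(-x,-y)$.

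The Yukawa force on $y$ is therefore $O(t^2)$, and it does not reach the resonances at $y_2$ and $y_3$. The source of $y_2$ is zero, and that of $y_3$ is $(-b^2/3+b^2/3)d=0$. So $y_2\perp d$ and $\langle d,y_3\rangle$ are free.

Including $d$ and the position of the pole, we have $2k+2$ even and $2k$ odd parameters. The two missing fermionic solutions, of order $t^{-2}$, are supplied by (3), since $\pi_\pm\sim2t^{-2}(\mp1,d)$.

At both kinds of pole, the variations have independent leading terms and span all linearised solutions. Nilpotent shifts of the pole and the maps (3) preserve meromorphy. Lemmas 2 and 3 now give (P), and the Theorem is proved. ∎

## 6. Final discussions and general conclusions

**The plane.** For $n=2$ the list consists, up to rigid motions and constants, of

$$f(x)+g(y)\ \ (\deg f,\deg g\le3),\qquad \operatorname{Re}\left(\tfrac13z^3+bz\right),\qquad \tfrac13x^3-\tfrac12xy^2+bx .$$

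Here single-valuedness of the bosonic sector is already sufficient. Indeed, the eigenvalue $\mu(\mu+1)$ of $M_c$ makes $\mu$ an integer. The value $\mu=0$ splits the algebra, $\mu=-2$ gives (H), and $\mu=-1$ gives (D) by the bosonic argument of Section 4.2. For $\mu=1$, inequality (5) forces $v^2=c/2$, against Lemma 1. The degree bound and Section 4.4 use only the bosons. This justifies the restriction to the bosonic sector made in [8].

The potentials that pass in [8] come from the first family above and from the second with $b=0$. Parity of the complete model leads there to $W\propto\frac a3x^3+xy^2$, and the values $a=\pm1$ are found. The complete answer is

$$a\in\{1,-1,-2\}.$$

To see this, note that the balance on the $y$-axis requires $2a+4\in\{0,2,6,12,\dots\}$, while the one on the $x$-axis requires $2/a\in\mathbb Z$. The three surviving values are on the list. For $a=-2$ the potential is proportional to $4x^4+y^4$, and the two bosons interact only through the fermions.

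**Higher dimensions.** For $n\ge3$ the bosonic sector no longer decides. The potential $V=\frac12|X|^4$ has only meromorphic solutions in every dimension, by (11). It arises from $W=\frac13x^3-x|y|^2$, and from Cartan's isoparametric cubics in dimensions $5,8,14,26$. No superpotential on our list gives this potential when $n\ge3$, so all these extensions have branched solutions. In the first example this is explicit: along the balance $(\cos\vartheta,\,d\sin\vartheta)$, a fermion in the $y$-space orthogonal to $d$ behaves as $t^{-2\cos\vartheta}$.

Decoupling of the bosons is not sufficient either. For a real symmetric matrix $Z$ and a vector $y$, the superpotential $\frac13\operatorname{tr}Z^3-\frac12\langle Zy,y\rangle$ gives $V=\frac12\operatorname{tr}Z^4+\frac18|y|^4$. Its bosonic solutions are meromorphic by Section 5.1. But for matrices of size at least two, the coupling $Z_{12}y_1y_2$ has indices $(1,-1,0)$ at the idempotent $\operatorname{diag}(1,0,\dots,0)$, and it violates (6).

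**Scope.** The Theorem concerns the Painlevé property, the criterion adopted in [8], and it does not classify Liouville-integrable models. For example, $a=4$ gives the potential $16x^4+12x^2y^2+y^4$, which separates in parabolic coordinates [1] but has square-root branch points. Classifying the complete models with such finite branching allowed remains open.

## Appendix. The Painlevé test

Let a polynomial system depend holomorphically on a parameter $\varepsilon$, and let it satisfy (S) for small $\varepsilon\ne0$. Suppose that a solution at $\varepsilon=0$ can be continued along a closed path. By holomorphic dependence, so can all solutions with nearby data and small $\varepsilon$, and the map from initial to final data is holomorphic.

This map is the identity for $\varepsilon\neq0$, hence also for $\varepsilon=0$. So the limiting system satisfies (S). Differentiating the identity shows that all Taylor coefficients of the solution, in $\varepsilon$ and in the initial data, return to their initial values. These coefficients are the solutions of the variational equations of all orders. A non-integer power or a logarithm in any of them therefore contradicts (S). This is Painlevé's small-parameter method [10].
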